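\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\fp}{\operatorname{FP}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\iso}{\cong}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}\ }

\title[A short proof of Kropholler's splitting theorem]{A short proof of Kropholler's splitting theorem for near-normal Poincar\'e duality subgroups}
\author{Claude}
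\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kropholler proved that a finitely generated group of cohomological dimension at most $n+1$ with a near-normal $\PD^n$-subgroup $K$ of infinite index splits over a subgroup commensurable with $K$. We construct the almost invariant set needed for this splitting directly, by translating the fundamental cycle of $K$ and filling in the difference. No spectral sequence is involved, and no finiteness property of the ambient group beyond finite generation. The same construction gives the full graph of groups decomposition without a smallness hypothesis, and it extends to subgroups of type $\fp$.
\end{abstract}

\maketitle

The idea of this paper can be seen in the action of $G=\Z^2$ on the plane tiled by squares. Let $K$ be the subgroup of horizontal translations and let $z$ be the horizontal axis, regarded as an infinite cycle mod $2$. For each $g\in G$ the cycle $z+zg$ bounds a strip $\delta(g)$. This is the only filling of bounded height, so $\delta$ is a derivation. We can write $\delta(g)=B+Bg$ for a half-plane $B$, and $B$ is the almost invariant set which splits $G$ over $K$.

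We show that this picture leads to a one-page argument in the general setting of Kropholler's splitting theorem \cite[Theorem B]{k06}. There $G$ is finitely generated, $\cd G\le n+1$, and $K$ is a near-normal $\PD^n$-subgroup. The theorem says that if $K$ has infinite index then $G$ splits over a subgroup commensurable with $K$. The case of an infinite cyclic $K$ goes back to \cite{k90}.

The proof in \cite{k06} ends with an appeal to Dunwoody's theorem on cutting up graphs \cite{d82}, and the work lies in finding a cut to which that theorem applies. To find it, Kropholler introduces a new abelian category and a spectral sequence, proves that $G$ is of type $\fp$ and is a duality group over fields, computes a colimit of transfer maps, and examines a five term exact sequence. Accessibility \cite{bf} then yields a complete decomposition when the subgroups commensurable with $K$ are small \cite[Theorem C]{k06}. Margolis \cite{m} has given a geometric approach through a K\"unneth theorem for coarse bundles. He needs neither duality nor smallness, but he assumes that both $G$ and $K$ are virtually of type $\fp$. To recover Kropholler's theorem from his, one must first prove that $G$ is of type $\fp$, which is done in \cite[Proposition 2.6]{k06} with the spectral sequence.

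Our proof finishes with the same appeal to \cite{d82}. Everything before that point is replaced by Shapiro's lemma and the uniqueness of a filling. The closest precedent that we know is in the work of Kropholler and Roller \cite{kr88,kr89}. They use the module $R$ of \S1, together with Shapiro's lemma, to compute $H^1(G,R)$ when $G$ is itself a duality group. Our observation is that duality for $G$ is unnecessary: near-normality makes $R$ a bimodule, and the second action turns a class in $H_n(G,R)$ into a derivation. For $n=0$ this is the familiar derivation in the theory of groups of cohomological dimension one \cite{d79}. The passage from derivations to almost invariant sets is also classical.

We recall the terminology. Two subgroups are \emph{commensurable} if their intersection has finite index in each, and a subgroup is \emph{near-normal} if it is commensurable with all its conjugates. A group \emph{splits} over $H$ if it is a non-trivial amalgamated free product or an HNN-extension over $H$. Cohomological dimension is taken over $\Z$. A \emph{$\PD^n$-group} is an $n$-dimensional duality group whose dualizing module is additively infinite cyclic. Over the field $\F$ of two elements the orientation character disappears, so for such a group $K$ and every $\F K$-module $M$ we have
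\begin{equation}\label{pd}
H_{n+1}(K,M)=0\qquad\text{and}\qquad H_n(K,M)\iso M^K,
\end{equation}
naturally in $M$. This is all that we need from Poincar\'e duality.

The cuts are constructed in \S1 and the splitting theorem is deduced in \S2. These two sections contain the whole proof. In \S3 we obtain the complete decomposition from the same cuts, and in \S4 we allow $K$ to be any group of type $\fp$ and dimension $n$. Theorems B and C are lettered as in \cite{k06}. Our Theorem A is a different statement, which takes the place of the spectral sequence.

\section{Moving the fundamental cycle}

Throughout, $G$ is a group with a finite generating set $S=S^{-1}$, and $K$ is a near-normal subgroup. We write $\mathcal P(X)$ for the set of subsets of $X$, with symmetric difference as addition. Let
$$R=\{A\subseteq G:\ A\text{ meets only finitely many cosets }gK\}.$$
By near-normality, each double coset $KgK$ is a finite union of left cosets of $K$ and also a finite union of right cosets. Hence $R$ is closed under inversion and under translation on either side, and it is a $(\Z G,\Z G)$-bimodule. It does not change if $K$ is replaced by a commensurable subgroup. As a left module it is induced from $K$:
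\begin{equation}\label{ind}
R=\bigoplus_{gK\in G/K}\mathcal P(gK)\iso\Z G\otimes_{\Z K}\mathcal P(K).
\end{equation}

\begin{definition}
Subsets $B,B'$ of $G$ are \emph{almost equal} if $B+B'\in R$. For a subgroup $H$, we call $B$ \emph{$H$-invariant} if $BH=B$. A \emph{cut} is a $K$-invariant subset $B$ which is almost equal to $Bg$ for every $g\in G$.
\end{definition}

\begin{theoremA}
Suppose that $\cd G\le n+1$ and that $K$ is a $\PD^n$-group. Then there are finitely many cuts $B_1,\dots,B_m$ with the following property: if $H\le G$ and each $B_i$ is almost equal to an $H$-invariant set, then $|H:H\cap K|<\infty$.
\end{theoremA}

\begin{proof}
Take a resolution $0\to P_{n+1}\to\dots\to P_0\to\Z\to0$ by free right $\Z G$-modules, of any rank \cite[VIII.2]{brown}, and put
$$C_*=P_*\otimes_{\Z G}R.$$
The right action on $R$ makes this a complex of right $\Z G$-modules, each of which is a direct sum of copies of $R$.

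\step{Step 1. The cycle.}
By \eqref{ind} we have $C_*\iso P_*\otimes_{\Z K}\mathcal P(K)$, so $C_*$ computes $H_*(K,\mathcal P(K))$. The fixed points of $K$ in $\mathcal P(K)$ are $\emptyset$ and $K$. Therefore \eqref{pd} shows that $\partial:C_{n+1}\to C_n$ is injective and that $H_n(C_*)$ has exactly one non-zero element. By naturality, this element comes from $H_n(K,\{\emptyset,K\})$. It is therefore represented by a cycle $z=p\otimes K$ with $p\in P_n$, and $zk=z$ for all $k\in K$.

\step{Step 2. The derivation.}
Since $H_n(C_*)$ has only one non-zero element, $zg$ is homologous to $z$ for every $g\in G$. So there is a unique $\delta(g)\in C_{n+1}$ such that
$$\partial\delta(g)=z+zg.$$
Uniqueness gives $\delta(gh)=\delta(g)h+\delta(h)$ for $g,h\in G$, and $\delta(k)=0$ for $k\in K$. All values of $\delta$ lie in the submodule generated by the finite set $\delta(S)$, and hence in a sum $R^m$ of finitely many of the summands of $C_{n+1}$. Write $\delta=(\delta_1,\dots,\delta_m)$.

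\step{Step 3. The cuts.}
Put $B_i=\{x\in G:\ 1\in\delta_i(x^{-1})\}$. In the identity
$$\delta_i(gx^{-1})=\delta_i(g)x^{-1}+\delta_i(x^{-1}),$$
the three sets contain $1$ exactly when $x$ belongs to $B_ig$, to $\delta_i(g)$ and to $B_i$ respectively. Thus
$$B_i+B_ig=\delta_i(g).$$
The right hand side lies in $R$ and vanishes for $g\in K$, so $B_i$ is a cut.

\step{Step 4. Invariance.}
Suppose that $B_i+A_i$ is $H$-invariant for each $i$, where $A_i\in R$. Put $c=(A_1,\dots,A_m)\in C_{n+1}$. Then $\delta(h)=c+ch$ for all $h\in H$, so $H$ fixes the cycle $z+\partial c$. This cycle is non-zero because $z$ is not a boundary. One of its coordinates in $C_n=\bigoplus R$ is therefore a non-empty $H$-invariant set $Y\in R$. For $y\in Y$ we have $H\subseteq y^{-1}Y\in R$, so $H$ meets only finitely many cosets of $K$.
\end{proof}

\section{The splitting theorem}

Let $\Gamma$ be the simple graph with vertex set $G/K$ in which two distinct vertices are adjacent if they can be written as $gK$ and $gsK$ with $g\in G$ and $s\in S$. It is connected, and $G$ acts on it from the left, transitively on vertices. It is locally finite because the neighbours of $K$ are cosets contained in $KSK\in R$. We identify $K$-invariant subsets of $G$ with sets of vertices. The \emph{coboundary} of a set of vertices consists of the edges with exactly one end in that set.

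\begin{lemma}\label{cuts}
A set $B$ of vertices is a cut if and only if its coboundary is finite.
\end{lemma}

\begin{proof}
We have $gs\in B+Bs$ if and only if exactly one of $g$ and $gs$ lies in $B$. So the ends of the edges in the coboundary are the cosets which meet $\bigcup_{s\in S}(B+Bs)$. Hence the coboundary is finite if and only if $B+Bs\in R$ for all $s\in S$. This condition passes from $S$ to $G$ because $B+Bgh=(B+Bg)h+(B+Bh)$.
\end{proof}

We use Dunwoody's theorem in the form in which it is applied in \cite{k06}. It is the main result of \cite{d82} combined with Bass--Serre theory; see also \cite{kron} for a short treatment.

\begin{theorem}[Dunwoody]\label{dun}
Let a group act on a connected locally finite graph, transitively on vertices. Suppose that some infinite set of vertices has infinite complement and finite coboundary. Then the group splits over a subgroup commensurable with a vertex stabilizer.
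\end{theorem}

\begin{theoremB}[Kropholler]
Let $G$ be a finitely generated group with $\cd G\le n+1$, and let $K$ be a near-normal $\PD^n$-subgroup. If $K$ has infinite index in $G$, then $G$ splits over a subgroup commensurable with $K$.
\end{theoremB}

\begin{proof}
Apply Theorem A with $H=G$. Since $|G:K|$ is infinite, some $B_i$ is almost equal to neither $\emptyset$ nor $G$. As a set of vertices of $\Gamma$ it is infinite and has infinite complement, and its coboundary is finite by Lemma \ref{cuts}. Now Theorem \ref{dun} applies.
\end{proof}

\section{The complete decomposition}

Theorem A also controls vertex groups, so there is no need to split repeatedly and then prove that the process stops. We put all the cuts $B_i$ into one tree, following the method of \cite{d79,dd} for groups of cohomological dimension one. A family of subsets of a set is \emph{nested} if, for any two members $A$ and $A'$, one of $A$ and its complement is disjoint from one of $A'$ and its complement. A \emph{half-tree} is the vertex set of one of the two components left when an edge is deleted from a tree. We quote two standard facts.

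\begin{theorem}[{Dicks and Dunwoody \cite[II.2.20]{dd}}]\label{ring}
Let $G$ act on a connected graph. The Boolean ring of sets of vertices with finite coboundary is generated by a nested family which is preserved by $G$.
\end{theorem}

\begin{theorem}[{Dunwoody \cite{d79}; see \cite[II.1]{dd}}]\label{tree}
Let $\mathcal E$ be a nested family of non-empty proper subsets of a $G$-set $X$, closed under complementation and the action of $G$. Suppose that any two points of $X$ are separated by only finitely many members of $\mathcal E$. Then $G$ acts on a tree $T$, possibly with inversions, and there are an equivariant map $\phi:X\to VT$ and an equivariant bijection $A\mapsto T_A$ from $\mathcal E$ to the set of half-trees such that $A=\phi^{-1}(T_A)$.
\end{theorem}

The next result is \cite[Theorem C]{k06} without its smallness hypothesis. That this hypothesis can be dropped was already known, by combining \cite{m} with \cite[Proposition 2.6]{k06}.

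\begin{theoremC}
Let $G$ be a finitely generated group with $\cd G\le n+1$, and let $K$ be a near-normal $\PD^n$-subgroup. Then $G$ acts on a tree, without inversions and with finite quotient, so that every vertex and edge stabilizer is commensurable with $K$.
\end{theoremC}

\begin{proof}
Take $B_1,\dots,B_m$ from Theorem A. By Lemma \ref{cuts} and Theorem \ref{ring}, they are Boolean combinations of finitely many non-empty proper cuts whose left translates form a nested family. Let $\mathcal E$ consist of these translates and their complements. It has finitely many $G$-orbits.

\step{Claim 1.} \emph{The stabilizer $G_A$ of each $A\in\mathcal E$ is commensurable with $K$.}

Let $N$ be the finite non-empty set of ends of edges in the coboundary of $A$. Its pointwise stabilizer $L$ is a finite intersection of conjugates of $K$, and so is commensurable with $K$. If $g\in L$ then $A+gA$ has empty coboundary and misses $N$, so it is empty because $\Gamma$ is connected. Thus $L\le G_A$, and the index is finite because $G_A$ permutes $N$.

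\step{Claim 2.} \emph{Any two vertices $xK$ and $yK$ are separated by only finitely many members of $\mathcal E$.}

A translate $gA$ separates them if and only if $g^{-1}\in Ax^{-1}+Ay^{-1}$. This set belongs to $R$, so by Claim 1 such elements $g$ lie in finitely many left cosets of $G_A$. The claim follows, as there are finitely many orbits.

\smallskip
Theorem \ref{tree} now supplies a tree $T$ and a map $\phi:G/K\to VT$. Let $v$ be any vertex of $T$ and let $H$ be its stabilizer.

\step{Claim 3.} \emph{Each $B_i$ is almost equal to an $H$-invariant set.}

The subsets of $G$ with this property are closed under Boolean operations, so it is enough to consider $A\in\mathcal E$. With $w=\phi(K)$ we have $A=\{g:gw\in T_A\}$, while $A'=\{g:gv\in T_A\}$ is $H$-invariant. If $g\in A+A'$ then the half-tree $g^{-1}T_A$ separates $v$ from $w$. Only finitely many half-trees do so, and therefore $g^{-1}$ lies in one of finitely many left cosets of $G_A$. Hence $A+A'\in R$ by Claim 1.

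\smallskip
Theorem A now gives $|H:H\cap K|<\infty$. Also $|K:H\cap K|<\infty$, because $H$ contains some $G_A$ unless $T$ is a point, in which case $H=G$. So vertex stabilizers are commensurable with $K$. By Claim 1 the same holds for edge stabilizers, since each contains some $G_A$ with index at most $2$. Subdividing the edges removes any inversions.
\end{proof}

\begin{remark}
Theorem C gives a second route to Theorem B which avoids Theorem \ref{dun}. If $|G:K|$ is infinite then $G$ fixes no vertex, and so, being finitely generated, it splits over an edge stabilizer. Theorem C also exhibits $G$ as the fundamental group of a finite graph of groups of type $\fp$. Thus the fact that $G$ is of type $\fp$ becomes a consequence of the decomposition rather than a step towards it.
\end{remark}

\section{An extension to subgroups of type $\fp$}

We finish by removing Poincar\'e duality. The result below contains the $\fp$ case of Margolis's theorem \cite{m}, with the hypothesis on $G$ weakened to finite generation. We have not found it in the literature in this generality. The one new point in the proof is that $G$ may act non-trivially on the top homology, so the coefficients must be twisted to obtain a fixed class.

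\begin{theoremD}
Let $G$ be a finitely generated group with $\cd G\le n+1$, and let $K$ be a near-normal subgroup of type $\fp$ with $\cd K=n$. Then the conclusions of Theorems A, B and C hold.
\end{theoremD}

\begin{proof}
Sections 2 and 3 use the homological hypotheses only through the conclusion of Theorem A, so it suffices to establish that conclusion. For an abelian group $V$, let $R(V)$ be the bimodule of functions $G\to V$ with support in $R$, where $(gfg')(x)=f(g^{-1}xg'^{-1})$. With $P_*$ as before, put $C_*(V)=P_*\otimes_{\Z G}R(V)$. As in Step 1 of \S1, this complex computes $H_*(K,\Map(K,V))$. In particular $\partial$ is injective on $C_{n+1}(V)$.

Let $D=H^n(K,\Z K)$, which is non-zero \cite[VIII.6.7]{brown}. Take a resolution $Q_*$ of $\Z$ of length $n$ by finitely generated projective $\Z K$-modules. Then $D$ is the cokernel of the dual map $Q_{n-1}^*\to Q_n^*$. Since $Q_i\otimes_{\Z K}M\iso\Hom_{\Z K}(Q_i^*,M)$, it follows that $H_n(K,M)\iso\Hom_{\Z K}(D,M)$ naturally in $M$. Hence
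$$H_n(C_*(V))\iso\Hom_{\Z K}(D,\Map(K,V))\iso\Hom_\Z(D,V),$$
naturally in $V$. Let $u\in H_n(C_*(D))$ be the non-zero class corresponding to the identity of $D$.

For each $g\in G$ there is a unique additive endomorphism $\rho(g)$ of $D$ with $ug=\rho(g)_*u$. The right action of $G$ commutes with maps of coefficients, so $\rho(gh)=\rho(g)\rho(h)$, and $\rho(1)$ is the identity. Replace the right action on $R(D)$ by
$$f*g=\rho(g)^{-1}\circ(fg).$$
This still commutes with the left action, and it fixes $u$. Moreover, sending $f$ to the function $x\mapsto\rho(x)f(x)$ is an isomorphism from the new right module to the old one. So, with the new action, each $C_i(D)$ can still be identified with a direct sum of copies of the original right module $R(D)$.

Let $z$ be a cycle representing $u$. As in Steps 2 and 3 of \S1, the equation $\partial\delta(g)=zg-z$ defines a derivation with values in $R(D)^m=R(W)$, where $W=D^m$. The function $b:G\to W$ given by $b(x)=\delta(x^{-1})(1)$ satisfies $\delta(g)=bg-b$.

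As $k$ runs through a finite generating set of $K$, the supports of the functions $bk-b$ meet only finitely many left cosets of $K$, and $b$ is constant on each of the other cosets. Setting $b$ equal to zero on the exceptional cosets gives a function $b'$ on the vertices of $\Gamma$ with $b-b'\in R(W)$. We have $b's-b'\in R(W)$ for $s\in S$, so $b'$ changes value across only finitely many edges. Since $\Gamma$ is connected, $b'$ takes finitely many values $w_1,\dots,w_r$. Its level sets $B_1,\dots,B_r$ are cuts by Lemma \ref{cuts}.

Suppose that each $B_i$ is almost equal to an $H$-invariant set $B_i'$, and put
$$c=b-\sum_i w_i1_{B_i'}\in R(W),$$
where $1_{B_i'}$ is the indicator function. Then $\delta(h)=ch-c$ for $h\in H$, so $H$ fixes the non-zero cycle $z-\partial c$. The support of a non-zero coordinate of this cycle is a non-empty $H$-invariant member of $R$. As in Step 4 of \S1, it follows that $|H:H\cap K|<\infty$.
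\end{proof}

\end{document}
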